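\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\row}[2]{\begin{bmatrix} #1 & #2 \end{bmatrix}}
\newcommand{\col}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\title{Skew-self-adjoint Dirac systems with rectangular potentials:\\
an elementary solution of the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

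\begin{document}
\maketitle

\begin{abstract}
Fritzsche, Kirstein, Roitberg and Sakhnovich showed how to recover the bounded
rectangular potential of a skew-self-adjoint Dirac system from a Weyl function.
We prove their theorem, with the same hypotheses and formulas, using only a
differential inequality, Picard iteration and the Paley--Wiener theorem.
The local Borg--Marchenko theorem and the case of the semi-axis follow in a few
lines each.
\end{abstract}

\noindent MSC(2020): 34A55, 34B20, 34L40.

\noindent Keywords: {\it skew-self-adjoint Dirac system, rectangular potential,
Weyl function, inverse problem, Paley--Wiener theorem, local uniqueness.}

\section{Introduction}\label{intro}

The subject of this note is the skew-self-adjoint Dirac system
\begin{equation}\label{sys}
y'(x,z)=\big(\I zj+jV(x)\big)y(x,z)\qquad (x\ge 0),
\end{equation}
\begin{equation}\label{jV}
j=\begin{bmatrix} I_{m_1}&0\\ 0&-I_{m_2}\end{bmatrix},\qquad
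V=\begin{bmatrix} 0&v\\ v^*&0\end{bmatrix}.
\end{equation}
The prime denotes the derivative in $x$, and the potential $v$ takes values in
the $m_1\times m_2$ matrices. This system is the spectral problem behind the
focusing nonlinear Schr\"odinger equation \cite{ZS,FT}. The multicomponent
versions of that equation require $m_1\ne m_2$.

For square $v$, the recovery of the potential from a Weyl function goes back to
A.L.~Sakhnovich \cite{Sa90,Sa06}. The rectangular case was settled by Fritzsche,
Kirstein, Roitberg and Sakhnovich \cite[Theorem 3.14]{FKRS}; see also the accounts
in \cite[Chapter 3]{SSR} and \cite[Section 3]{Sa15}. Their proof uses the method
of operator identities \cite{LSa}. An auxiliary Volterra operator is shown to be
similar to integration, and the similarity is normalized to produce an $S$-node.
The continual factorization theorem then represents the fundamental solution as a
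transfer matrix function. The operator identity is solved by a theorem from
\cite{FKRS2}, and high energy asymptotics link the node to the Weyl function.
We know of no earlier proof that avoids this machinery.

The proof given here needs none of these steps. A Weyl function produces a
decaying solution of \eqref{sys} at $z$ and, by orthogonality, a second one at
$\ov z$ (Section~\ref{DP}). The upper block row of the fundamental solution is a
Fourier integral over $(0,x)$, with kernels $f$ and $g$. By the Paley--Wiener
theorem, the two decay estimates say that
\[
g=-\Phi_1'-Tf,\qquad f=T^*g,
\]
where $\Phi_1$ is the inverse Fourier transform of the Weyl function divided by
$2\I z$, and $T$ is convolution with $\Phi_1'$. So $g=-(I+TT^*)^{-1}\Phi_1'$, and
putting $z=0$ in the Fourier integral gives the main formula of \cite{FKRS}
(Section~\ref{fi}). Section~\ref{sa} treats the semi-axis.

The theorems below belong to the authors of \cite{FKRS}, and the tools are
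classical; our contribution is the short route from one to the other. Linear
equations for the kernel of a fundamental solution originate with Gelfand and
Levitan \cite{GL} and Krein \cite{Kr}. See \cite{BLK} for their derivation from
causality and \cite{MP} for non-self-adjoint Dirac operators with square
potentials. Growth estimates for products of Weyl and regular solutions drive
Bennewitz's proof \cite{Be} of the local Borg--Marchenko theorem of Simon
\cite{Si}, and Knudsen \cite{Kn} proved that theorem by transformation operators.
The first of our two decay estimates is known; see \cite[Section 3.1]{Sa15}. A
scalar discrete counterpart of the pair of equations above occurs in the inversion
of the $SU(2)$ nonlinear Fourier transform \cite{ALMTW}, and Ni and Ying \cite{NY}
reduce it to a matrix $I+BB^{\top}$ with $B$ triangular Toeplitz.

We keep the notation of \cite{FKRS} where possible. Thus $m=m_1+m_2$, $I_k$ is the
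unit matrix of order $k$, and $I$ is the identity operator. We write $z=\xi+\I\eta$
with real $\xi,\eta$, and $\BC_M=\{z:\ \eta>M\}$ for $M>0$. The Euclidean norm is
$|\cdot|$ and the operator norm is $\|\cdot\|$. The upper $m_1$ and lower $m_2$
rows of a vector or matrix $y$ with $m$ rows are denoted by $y_1$ and $y_2$. The
class $B^1[0,l]$ consists of the absolutely continuous matrix functions with
essentially bounded derivative. Operators act on matrix functions column by
column, and equalities involving $v$ or derivatives hold almost everywhere.

Let $u(x,z)$ be the $m\times m$ solution of \eqref{sys} with $u(0,z)=I_m$. It is
entire in $z$. Since $Vj=-jV$, we have $(\I\ov zj+jV)^*=-(\I zj+jV)$, and therefore
\begin{equation}\label{unit}
u(x,\ov z)^*u(x,z)=I_m.
\end{equation}

\section{Direct problem}\label{DP}

In this section and the next, $0<l<\infty$, $M>0$, and $v$ is measurable with
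\begin{equation}\label{bd}
\|v(x)\|\le M\qquad (0<x<l).
\end{equation}

\begin{Dn}\label{DnW}
An $m_2\times m_1$ matrix function $\vp$, holomorphic in $\BC_M$, is a
\emph{Weyl function} of \eqref{sys} on $[0,l]$ if
\begin{equation}\label{W}
Y(l,z)^*jY(l,z)\ge 0\quad (z\in\BC_M),\qquad\text{where}\quad
Y(x,z):=u(x,z)\col{I_{m_1}}{\vp(z)}.
\end{equation}
\end{Dn}

\begin{Rk}\label{RkM}
The Weyl functions of \cite[Definition 3.1]{FKRS} are the M\"obius transformations
\begin{equation}\label{Mob}
\vp=U_2U_1^{-1},\qquad U(z)=u(l,z)^{-1}\clp(z),
\end{equation}
of meromorphic $m\times m_1$ matrix functions $\clp$ with $\clp^*\clp>0$ and
$\clp^*j\clp\ge0$. For these, $Y(l,z)=\clp U_1^{-1}$, so \eqref{W} holds. A discrete
set of exceptional points is allowed there. Such points are removable
singularities of $\vp$, because \eqref{W} forces $\|\vp(z)\|\le1$ by the next
lemma. Hence Definition~\ref{DnW} covers all these functions.
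\end{Rk}

\begin{La}\label{LaDec}
Let $y$ be a $\BC^m$-valued solution of \eqref{sys} on $[0,l]$. If $\eta>M$ and
$|y_2(l)|\le|y_1(l)|$, then
\begin{equation}\label{dec}
|y_2(x)|\le|y_1(x)|\le\E^{-(|\eta|-M)x}\,|y_1(0)|\qquad(0\le x\le l).
\end{equation}
If $\eta<-M$, the same statement holds with $y_1$ and $y_2$ interchanged.
\end{La}

\begin{proof}
The system reads $y_1'=\I zy_1+vy_2$, $\ y_2'=-\I zy_2-v^*y_1$. Hence
\[
\big(|y_1|^2\big)'=-2\eta|y_1|^2+2\Re(y_1^*vy_2),\qquad
\big(|y_2|^2\big)'=2\eta|y_2|^2-2\Re(y_1^*vy_2).
\]
Let $\eta>M$. Subtraction gives $(|y_1|^2-|y_2|^2)'\le-2(\eta-M)|y|^2\le0$, so the
inequality $|y_2|\le|y_1|$ extends from $l$ to $[0,l]$. The first identity now
yields $(|y_1|^2)'\le-2(\eta-M)|y_1|^2$, which proves \eqref{dec}. Interchanging
$y_1$ and $y_2$ replaces $z,v$ by $-z,-v^*$, and this gives the case $\eta<-M$.
\end{proof}

\begin{Pn}\label{PnYZ}
Let $\vp$ be a Weyl function on $[0,l]$, and put
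\[
Z(x,z):=u(x,\ov z)\col{\vp(z)^*}{-I_{m_2}}.
\]
Then, for $z\in\BC_M$, $0\le x\le l$ and $k=1,2$,
\begin{equation}\label{YZ}
\|Y_k(x,z)\|\le\E^{-(\eta-M)x},\qquad \|Z_k(x,z)\|\le\E^{-(\eta-M)x}.
\end{equation}
In particular, $\|\vp(z)\|\le1$.
\end{Pn}

\begin{proof}
Fix $z$. Condition \eqref{W} says that $|Y_2(l)h|\le|Y_1(l)h|$ for all
$h\in\BC^{m_1}$. Lemma~\ref{LaDec}, applied to $Yh$, gives the estimate for $Y$.

Since $Y(l)$ has rank $m_1$, the same condition shows that $Y_1(l)$ is invertible
and that $\omega=Y_2(l)Y_1(l)^{-1}$ has norm at most $1$. By \eqref{unit},
$Z(l)^*Y(l)=\vp-\vp=0$, that is, $Z_1(l)=-\omega^*Z_2(l)$. So for $h\in\BC^{m_2}$
the second case of Lemma~\ref{LaDec} applies to $Zh$, which solves \eqref{sys} at
$\ov z$ and has $Z_2(0)h=-h$.
\end{proof}

\section{The inverse problem on a finite interval}\label{fi}

We begin with the familiar Fourier representation of the fundamental solution
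(compare \cite[Part I, Chapter I]{FT}). Only its upper block row is needed.

\begin{La}\label{LaK}
For each $x\in(0,l]$ there are bounded measurable matrix functions $f=f_x$ and
$g=g_x$ on $(0,x)$, of sizes $m_1\times m_1$ and $m_2\times m_1$, such that for all
$z\in\BC$
\begin{equation}\label{p}
p(z):=\E^{-\I xz}\row{I_{m_1}}{0}u(x,z)
=\row{I_{m_1}}{0}+\int_0^x\E^{-2\I tz}\row{f(t)^*}{g(t)^*}dt.
\end{equation}
\end{La}

\begin{proof}
Since $jV$ anticommutes with $j$, the function $w=\E^{-\I xzj}u$ satisfies
$w'=\E^{-2\I xzj}jVw$, and Picard iteration gives
\[
w(x,z)=I_m+\sum_{n\ge1}\ \int\limits_{x>t_1>\dots>t_n>0}
\E^{-2\I(t_1-t_2+\dots\pm t_n)zj}\,jV(t_1)\cdots jV(t_n)\,dt_1\cdots dt_n.
\]
The alternating sum $t=t_1-t_2+\dots\pm t_n$ lies in $(0,x)$. Take it as a variable
in place of $t_1$, and integrate first over $t_2,\dots,t_n$. These range over part
of a simplex of volume $x^{n-1}/(n-1)!$, so the $n$th term becomes
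$\int_0^x\E^{-2\I tzj}K_n(t)\,dt$ with $\|K_n(t)\|\le M^nx^{n-1}/(n-1)!$. Thus
$\sum_nK_n$ converges uniformly and is bounded. Its upper block row is the required
$\row{f^*}{g^*}$.
\end{proof}

Let $\cll$ be the class of matrix functions $h$ on $\BR$ which vanish on some
half-line $(-\infty,c)$ and for which $\E^{-2Mt}h(t)$ is square integrable. For
$h\in\cll$ the integral
\[
\wh h(z):=\int_{\BR}\E^{2\I tz}h(t)\,dt\qquad(z\in\BC_M)
\]
converges absolutely and determines $h$. Convolution with a bounded function of
compact support preserves $\cll$ and corresponds to multiplication of the
transforms. The indicator $\chi$ of $(0,\infty)$ belongs to $\cll$, and
$\wh\chi(z)=-1/(2\I z)$.

The Paley--Wiener theorem \cite[Theorem V]{PW}, after a shift and a rescaling,
states that if $H$ is holomorphic in $\BC_M$ and
$\sup_{\eta>M}\int_{\BR}\|H(\xi+\I\eta)\|^2d\xi<\infty$, then $H=\wh h$ for some
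$h\in\cll$ vanishing on $(-\infty,0)$. We use it in the following form.

\begin{La}\label{LaPW}
Let $F$ be holomorphic in $\BC_M$, and let $\|F(z)\|\le C\E^{-2b\eta}$ there, with
$b\in\BR$. Then $F(z)/(2\I z)=\wh h(z)$ for a unique $h\in\cll$, and $h$ vanishes
on $(-\infty,b)$.
\end{La}

\begin{proof}
Apply the theorem to $H(z)=\E^{-2\I bz}F(z)/(2\I z)$, noting that
$\int_{\BR}|z|^{-2}d\xi\le\pi/M$, and translate the resulting function by $b$.
\end{proof}

Now fix a Weyl function $\vp$ on $[0,l]$. As $\|\vp\|\le1$, Lemma~\ref{LaPW} with
$b=0$ gives an $m_2\times m_1$ function $\Phi_1\in\cll$, vanishing on $(-\infty,0)$,
such that
\begin{equation}\label{Phi}
\vp(z)=2\I z\int_0^\infty\E^{2\I tz}\Phi_1(t)\,dt\qquad(z\in\BC_M).
\end{equation}
By Plancherel's theorem, for every $\eta>M$,
\begin{equation}\label{inv}
\Phi_1\Big(\frac x2\Big)=\frac1\pi\,\E^{x\eta}\,
\mathop{\mathrm{l.i.m.}}_{R\to\infty}\int_{-R}^{R}\E^{-\I x\xi}\,
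\frac{\vp(\xi+\I\eta)}{2\I(\xi+\I\eta)}\,d\xi,
\end{equation}
where the limit is taken entrywise in $L^2(0,2l)$. The next proposition is the
heart of the proof.

\begin{Pn}\label{PnEq}
Let $0<x\le l$, $f=f_x$ and $g=g_x$. For almost all $t\in(0,x)$,
\begin{gather}
\Phi_1(t)+\int_0^t\Phi_1(t-r)f(r)\,dr+\int_0^tg(r)\,dr=0,\label{eq1}\\
\int_t^xf(r)^*dr=\int_t^xg(r)^*\Phi_1(r-t)\,dr.\label{eq2}
\end{gather}
\end{Pn}

\begin{proof}
Extend $f$ and $g$ by zero to $\BR$, and write $h^\sharp(t)=h(-t)^*$. By \eqref{p},
the following two functions are holomorphic in $\BC_M$:
\begin{align*}
F(z)&:=\E^{\I xz}Z_1(x,z)^*=\row{\vp(z)}{-I_{m_2}}p(\ov z)^*
=\vp(z)\big(I_{m_1}+\wh f(z)\big)-\wh g(z),\\
G(z)&:=\E^{-\I xz}Y_1(x,z)=p(z)\col{I_{m_1}}{\vp(z)}
=I_{m_1}+\wh{f^\sharp}(z)+\wh{g^\sharp}(z)\vp(z).
\end{align*}
Hence $F/(2\I z)$ and $G/(2\I z)$ are the transforms of
\[
\Phi_1+\Phi_1*f+\chi*g\qquad\text{and}\qquad
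-\chi I_{m_1}-f^\sharp*\chi+g^\sharp*\Phi_1,
\]
respectively. By \eqref{YZ}, $\|F(z)\|\le\E^{Mx}\E^{-2x\eta}$ and
$\|G(z)\|\le\E^{Mx}$. Lemma~\ref{LaPW} shows that the first of the displayed
functions vanishes on $(-\infty,x)$ and the second on $(-\infty,0)$. Evaluating the
first at $t$ and the second at $-t$ gives \eqref{eq1} and \eqref{eq2}.
\end{proof}

The potential will be read off from the block rows of $u(x,0)$,
\begin{equation}\label{bg}
\beta(x):=\row{I_{m_1}}{0}u(x,0),\qquad \gamma(x):=\row{0}{I_{m_2}}u(x,0).
\end{equation}

\begin{Pn}\label{PnB}
The function $\Phi_1$ belongs to $B^1[0,l]$, and $\Phi_1(0)=0$. For $0<x\le l$ the
operator $S_x$ defined in $L^2_{m_2}(0,x)$ by
\begin{equation}\label{S}
\begin{gathered}
(S_xh)(t)=h(t)+\int_0^xs(t,r)h(r)\,dr,\\
s(t,r):=\int_0^{\min(t,r)}\Phi_1'(t-\zeta)\Phi_1'(r-\zeta)^*d\zeta,
\end{gathered}
\end{equation}
is bounded and satisfies $S_x\ge I$. Moreover,
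\begin{equation}\label{beta}
\beta(x)=\row{I_{m_1}}{0}
-\int_0^x\big(S_x^{-1}\Phi_1'\big)(t)^*\row{\Phi_1(t)}{I_{m_2}}dt.
\end{equation}
\end{Pn}

\begin{proof}
Since $f_l$ is bounded, the Volterra operator $h\mapsto h+h*f_l$ is invertible, by
its Neumann series, both in $L^\infty(0,l)$ and in $L^2(0,l)$. Let $a$ be the
bounded solution of $a+a*f_l=-g_l$ on $(0,l)$. Integration shows that
$\int_0^ta(r)\,dr$ solves the same equation \eqref{eq1}, with $x=l$, as $\Phi_1$.
Hence $\Phi_1(t)=\int_0^ta(r)\,dr$ on $(0,l)$, which is the first assertion.

Fix $x$, and define $T:L^2_{m_1}(0,x)\to L^2_{m_2}(0,x)$ by
\[
(Th)(t)=\int_0^ta(t-\zeta)h(\zeta)\,d\zeta,\qquad\text{so that}\qquad
(T^*h)(\zeta)=\int_\zeta^xa(r-\zeta)^*h(r)\,dr.
\]
The kernel of $TT^*$ is $s$, and so $S_x=I+TT^*\ge I$. Insert
$\Phi_1(t)=\int_0^ta(r)\,dr$ into \eqref{eq1} and into the adjoint of \eqref{eq2}.
By Fubini's theorem these equations become $\int_0^t(a+Tf+g)=0$ and
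$\int_t^x(f-T^*g)=0$. They hold for all $t\in[0,x]$ by continuity. Therefore
\[
g=-a-Tf,\qquad f=T^*g,\qquad\text{and so}\qquad g=-S_x^{-1}\Phi_1'.
\]
Finally, \eqref{p} at $z=0$ and \eqref{eq2} at $t=0$ give
\[
\beta(x)=\row{I_{m_1}}{0}+\int_0^x\row{f(t)^*}{g(t)^*}dt
=\row{I_{m_1}}{0}+\int_0^xg(t)^*\row{\Phi_1(t)}{I_{m_2}}dt,
\]
and this is \eqref{beta}.
\end{proof}

We can now prove \cite[Theorem 3.14]{FKRS}. We add to its statement equation
\eqref{Kato}, a form of Kato's transport equation \cite{Ka}, which yields $\gamma$
without auxiliary choices.

\begin{Tm}\label{TmIP}
Let $v$ satisfy \eqref{bd}, and let $\vp$ be any Weyl function of \eqref{sys} on
$[0,l]$. Then $\vp$ determines $v$ almost everywhere on $[0,l]$, as follows.
\begin{enumerate}
\item[{\rm(i)}] Find $\Phi_1$ from \eqref{inv}, and then $\beta$ from \eqref{S} and
\eqref{beta}.
\item[{\rm(ii)}] Find $\gamma$ as the unique solution of the linear problem
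\begin{equation}\label{Kato}
\gamma'=-\gamma\,(\beta')^*\beta,\qquad\gamma(0)=\row{0}{I_{m_2}}.
\end{equation}
Alternatively, take any $m_2\times m$ function $\wt\gamma\in B^1[0,l]$ with
\begin{equation}\label{gt}
\beta\wt\gamma^*=0,\qquad\wt\gamma\wt\gamma^*>0,\qquad
\wt\gamma(0)=\row{0}{I_{m_2}};
\end{equation}
such functions exist. Then $\gamma=\wt\vk\wt\gamma$, where $\wt\vk$ is the unique
solution of
\begin{equation}\label{kap}
\wt\vk'=-\wt\vk\,\wt\gamma'\wt\gamma^*(\wt\gamma\wt\gamma^*)^{-1},\qquad
\wt\vk(0)=I_{m_2}.
\end{equation}
\item[{\rm(iii)}] The potential is $v=\beta'\gamma^*$.
\end{enumerate}
\end{Tm}

\begin{proof}
Step (i) is Proposition~\ref{PnB}. By \eqref{unit} the matrix $u(x,0)$ is unitary,
and \eqref{sys} at $z=0$ reads
\[
\beta'=v\gamma,\qquad\gamma'=-v^*\beta.
\]
The first equation gives $v=\beta'\gamma^*$. Inserting this into the second gives
\eqref{Kato}. In particular, the solution of \eqref{Kato} is one function
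satisfying \eqref{gt}.

Let $\wt\gamma$ be any such function. The rows of $\gamma$ and the rows of
$\wt\gamma$ are two bases of the orthogonal complement of the rows of $\beta$. Hence
$\gamma=\wt\vk\wt\gamma$, where
$\wt\vk=\gamma\wt\gamma^*(\wt\gamma\wt\gamma^*)^{-1}\in B^1[0,l]$ and
$\wt\vk(0)=I_{m_2}$. Now
$(\wt\vk\wt\gamma)'\wt\gamma^*=-v^*\beta\wt\gamma^*=0$, which is \eqref{kap}. Both
\eqref{Kato} and \eqref{kap} are linear with bounded coefficients, so their
solutions are unique.
\end{proof}

The procedure is local: the values of $\Phi_1$ on $(0,r)$ determine $v$ on $(0,r)$.
Combined with the Phragm\'en--Lindel\"of argument of \cite[Theorem 3.15]{FKRS},
this gives the Borg--Marchenko theorem of that paper.

\begin{Tm}\label{TmBM}
Let $v$ and $\breve v$ satisfy \eqref{bd}, and let $\vp$ and $\breve\vp$ be Weyl
functions of the corresponding systems on $[0,l]$. Let $c\in\BR$ and $0<r_0\le l$.
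Assume that, for every $r\in(0,r_0)$, we have
$\|\vp(z)-\breve\vp(z)\|=O(\E^{-2r\eta})$ as $\eta\to+\infty$ on the ray
$\xi=c\eta$. Then $v=\breve v$ almost everywhere on $(0,r_0)$.
\end{Tm}

\begin{proof}
The function $\E^{-2\I rz}(\vp(z)-\breve\vp(z))$ has norm at most $2\E^{2r\eta}$. It
is thus bounded in the strip $M<\eta\le M+1$, and by assumption it is bounded on
the part of the ray above the strip. The ray cuts the half-plane $\eta\ge M+1$ into
two angles of opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem the
function is bounded in both, and hence in $\BC_M$. Lemma~\ref{LaPW} with $b=r$
gives $\Phi_1=\breve\Phi_1$ on $(0,r)$, so $v=\breve v$ there. Let $r\to r_0$.
\end{proof}

\section{The inverse problem on the semi-axis}\label{sa}

A Weyl function on $[0,\infty)$ is a function which is a Weyl function on every
interval $[0,l]$. The estimates \eqref{YZ} also give its existence and uniqueness,
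so we recover \cite[Proposition 2.2 and Theorem 4.1]{FKRS} together.

\begin{Tm}\label{TmSA}
Let $v$ be measurable, with $\|v(x)\|\le M$ for all $x>0$. Then \eqref{sys} has
exactly one Weyl function $\vp$ on $[0,\infty)$. It satisfies $\|\vp(z)\|\le1$ and
has the representation \eqref{Phi} with $\E^{-2Mt}\Phi_1(t)$ square integrable on
$(0,\infty)$. The procedure of Theorem~\ref{TmIP} recovers $v$ from $\vp$ on the
whole semi-axis.
\end{Tm}

\begin{proof}
Take $\clp=\col{I_{m_1}}{0}$ in \eqref{Mob}. If $U_1(z)h=0$, then
Lemma~\ref{LaDec}, applied to $u(x,z)U(z)h$, shows that this solution vanishes, and
so $h=0$. Thus $\vp_l=U_2U_1^{-1}$ is a Weyl function on $[0,l]$. By the first
inequality in \eqref{dec}, it is one on all shorter intervals as well.

Let $\vp$ and $\breve\vp$ be any two Weyl functions of this system on $[0,l]$. By
\eqref{unit} and \eqref{YZ},
\[
\|\vp(z)-\breve\vp(z)\|=\|Z(l,z)^*\breve Y(l,z)\|\le2\E^{-2(\eta-M)l}.
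\]
This proves uniqueness on the semi-axis. It also shows that $\vp_l$ converges
locally uniformly in $\BC_M$ as $l\to\infty$. The limit is holomorphic and satisfies
\eqref{W} for every $l$. The function $\Phi_1$ in \eqref{Phi} is defined by $\vp$
alone, so it does not depend on $l$, and Theorem~\ref{TmIP} applies on each
$[0,l]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMTW} M. Alexis, L. Lin, G. Mnatsakanyan, C. Thiele, J. Wang,
Infinite quantum signal processing for arbitrary Szeg\H{o} functions,
arXiv:2407.05634.

\bibitem{Be} C. Bennewitz, A proof of the local Borg--Marchenko theorem,
Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{BLK} A.M. Bruckstein, B.C. Levy, T. Kailath, Differential methods in
inverse scattering, SIAM J. Appl. Math. 45 (1985), 312--335.

\bibitem{FT} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of
Solitons, Springer, Berlin, 1987.

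\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich,
Skew-self-adjoint Dirac systems with a rectangular matrix potential: Weyl theory,
direct and inverse problems, arXiv:1112.1325.

\bibitem{FKRS2} B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich,
Recovery of Dirac system from the rectangular Weyl matrix function,
arXiv:1106.1263.

\bibitem{GL} I.M. Gelfand, B.M. Levitan, On the determination of a differential
equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951),
309--360.

\bibitem{Ka} T. Kato, On the adiabatic theorem of quantum mechanics,
J. Phys. Soc. Japan 5 (1950), 435--439.

\bibitem{Kn} K. Knudsen, On a local uniqueness result for the inverse
Sturm--Liouville problem, Ark. Mat. 39 (2001), 361--373.

\bibitem{Kr} M.G. Krein, Continuous analogues of propositions on polynomials
orthogonal on the unit circle, Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

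\bibitem{MP} Ya.V. Mykytyuk, D.V. Puyda, On the accelerants of non-self-adjoint
Dirac operators, arXiv:1410.3210.

\bibitem{NY} H. Ni, L. Ying, Fast phase factor finding for quantum signal
processing, arXiv:2410.06409.

\bibitem{PW} R.E.A.C. Paley, N. Wiener, Fourier Transforms in the Complex Domain,
Amer. Math. Soc., New York, 1934.

\bibitem{Sa90} A.L. Sakhnovich, A nonlinear Schr\"odinger equation on the semiaxis
and a related inverse problem, Ukrainian Math. J. 42 (1990), 316--323.

\bibitem{Sa06} A.L. Sakhnovich, Skew-self-adjoint discrete and continuous Dirac
type systems: inverse problems and Borg--Marchenko theorems, Inverse Problems 22
(2006), 2083--2101.

\bibitem{Sa15} A.L. Sakhnovich, Evolution of Weyl functions and initial-boundary
value problems, arXiv:1507.08796.

\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich, I.Ya. Roitberg, Inverse Problems
and Nonlinear Evolution Equations. Solutions, Darboux Matrices and
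Weyl--Titchmarsh Functions, De Gruyter, Berlin, 2013.

\bibitem{LSa} L.A. Sakhnovich, Spectral Theory of Canonical Differential Systems.
Method of Operator Identities, Birkh\"auser, Basel, 1999.

\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental
formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Exact theory of two-dimensional
self-focusing and one-dimensional self-modulation of waves in nonlinear media,
Soviet Phys. JETP 34 (1972), 62--69.

\end{thebibliography}

\end{document}
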